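\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\fpb}{\overline{\F}_p}
\newcommand{\zpb}{\overline{\Z}_p}
\newcommand{\qpb}{\overline{\Q}_p}
\newcommand{\rbar}{\bar r}
\newcommand{\rhobar}{\overline\rho}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\setlist[enumerate]{label=\textup{(\roman*)}}

\numberwithin{equation}{section}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
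\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\begin{document}

\title{Wach modules and Serre weights for unitary groups in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Emerton, Gee and Herzig which determines the Serre weights, on a definite form of $\mathrm U(3)$, of a generic modular Galois representation that is irreducible at the places above $p$. Weights are eliminated by looking at leading terms in the reduction of a Wach module, and the decompositions needed for weight cycling come from one elementary character identity. Only crystalline representations are involved. The argument needs less genericity than the original one, and it determines all of the Serre weights, generic or not.
\end{abstract}

\maketitle

\section{Introduction}

The weight part of Serre's conjecture, in its generalised forms, seeks to read off the weights of a modular mod $p$ Galois representation from its behaviour at $p$. For tame representations of any dimension a recipe was proposed by Herzig \cite{Her09}. Emerton, Gee and Herzig \cite{EGH13} confirmed this recipe for definite unitary groups in three variables, when the representation is generic and irreducible at each place above $p$. The purpose of this paper is to give a simpler proof of their theorem.

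To state it, let $F$ be an imaginary CM field with maximal totally real subfield $F^+\neq\Q$, and let $p$ be a prime that is totally split in $F$. Fix an outer form $G$ of $\GL_3$ over $F^+$ which splits over $F$ and is compact at infinity. For $\rbar:G_F\to\GL_3(\fpb)$, write $W(\rbar)$ for the set of Serre weights in which $\rbar$ is modular for $G$, and $W^?(\rbar)$ for the set predicted by Herzig (see Section~\ref{sec:global}). A Serre weight is $\delta$-generic if it is more than $\delta$ away from the alcove walls (Definition~\ref{df:generic}). As in \cite{EGH13}, \emph{generic} means $4$-generic, \emph{strongly generic} means $6$-generic, and $W_{\mathrm{gen}}(\rbar)$ is the set of generic elements of $W(\rbar)$.

\begin{ithm}\label{ithm:main}
Let $\rbar:G_F\to\GL_3(\fpb)$ be continuous, with $\rbar|_{G_{F_w}}$ irreducible for every $w|p$. Assume that $\rbar$ is modular of a $\delta$-generic Serre weight, where $\delta\ge2$. Then $W(\rbar)=W^?(\rbar)$, and all elements of this set are $(\delta-2)$-generic. In particular, $W_{\mathrm{gen}}(\rbar)=W^?(\rbar)$ whenever $\rbar$ is modular of a strongly generic Serre weight.
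\end{ithm}

The last sentence, which is the case $\delta=6$, is the main theorem of \cite{EGH13}. As there, we first eliminate the weights that are not predicted, and then produce the predicted ones by weight cycling.

Elimination is the longest part of \cite{EGH13}. To handle a weight in the upper alcove, that paper develops strongly divisible modules and Breuil modules with descent data, bounds the reductions of potentially semistable representations of three tame types, and intersects the resulting lists. The generalisation to $\GL_n$ in \cite{LLL19} is also based on tame types. Recently Bhatt, Gee and Kisin \cite{BGK26} found a constraint on the reduction of an arbitrary crystalline representation, which makes types unnecessary. Their proof uses the prismatization of $\Z_p$ and the geometry of the $\mu_p$-fixed points of affine Grassmannians. We need only the following special case of their theorem, and our main observation is that it has a short and elementary proof. (The notation is explained in Subsection~\ref{subsec:notation}.)

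\begin{ithm}\label{ithm:local}
Let $p$ be odd, and let $\rhobar:G_{\Q_p}\to\GL_n(\fpb)$ be irreducible. Assume that $\rhobar$ has a crystalline lift with Hodge--Tate weights $-h_1,\dots,-h_n$, where $h_1\ge\dots\ge h_n$. Then $\rhobar|_I\cong\tau(k)$ for some $k\in\Z^n$ such that
\begin{enumerate}
\item the entries of $k$ lie in $[h_n,h_1]$ and have sum $h_1+\dots+h_n$, and
\item the entries of $k$ are, in some order, congruent to $h_1,\dots,h_n$ modulo $p$.
\end{enumerate}
\end{ithm}

Here is the idea. The $(\varphi,\Gamma)$-module of an irreducible representation can be viewed as a space of series in monomials $u^s$ with fractional exponents $s\in\Z_{(p)}$. Frobenius multiplies exponents by $p$, and the action of $\Gamma$ provides an operator $\nabla$ which agrees with $u\,d/du$ to leading order. The Wach module of the lift gives a lattice in this space. If $t_j$ ($j\in\Z/n$) are the leading exponents of a suitable basis of that lattice, then the integers $pt_j-t_{j+1}$ are the entries of $k$. They satisfy (ii) because the eigenvalues of $\nabla$ modulo $u$ are equal both to the $t_j$ and to the $-h_j$.

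For the second half of the proof one has to know the Jordan--H\"older factors of some representations of $\GL_3(\F_p)$ induced from maximal parabolic subgroups. In \cite{EGH13} they are obtained from Jantzen's formula for the reductions of Deligne--Lusztig representations, his formula for the image of an intertwining operator, and a computation of socles. We obtain them from a four-term identity between Brauer characters (Lemma~\ref{lem:character}), which is checked by evaluating both sides.

No result of \cite{EGH13} or \cite{BGK26} is assumed. Apart from standard facts about algebraic representations and filtered $\varphi$-modules, we quote four things: the existence of Wach modules (Theorem~\ref{thm:wach}), the $(\varphi,\Gamma)$-module of an irreducible mod $p$ representation (formula~\eqref{eq:berger}), the explicit form of Herzig's recipe (Proposition~\ref{prop:herzig}), and the Galois representations attached to automorphic forms of level prime to $p$ (Theorem~\ref{thm:galois}). We mention that patching gives results for much more general local representations (see for example \cite{LLLM18}, \cite{BLL26}), at the price of Taylor--Wiles hypotheses and a study of local deformation rings. Neither is needed here.

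\subsection{The organisation of the paper}
Section~\ref{sec:rep} contains the character identity, and Section~\ref{sec:hodge} the proof of Theorem~\ref{ithm:local}. In Section~\ref{sec:axioms} we formulate two axioms for a set of weights. The first yields elimination in Section~\ref{sec:elim}, and in Section~\ref{sec:cycling} we show that together they determine the set. In Section~\ref{sec:global} we check the axioms for unitary groups and deduce Theorem~\ref{ithm:main}.

\subsection{Acknowledgements}
Several ideas below come from earlier work. Weight cycling is due to Buzzard for $\GL_2$ and to \cite{EGH13} in general. The proof of Proposition~\ref{prop:axioms} is a condensed form of arguments in \cite[\S\S2.3, 4.4, 4.5]{EGH13}, and the route through the nine weights in Section~\ref{sec:cycling} is that of \cite[\S6.2]{EGH13}. The statement of Theorem~\ref{ithm:local} is contained in \cite{BGK26}, so the weaker genericity hypothesis in Theorem~\ref{ithm:main} could also be reached by combining these two papers. That a mod $p$ Breuil--Kisin module remembers the Hodge--Tate weights modulo $p$ was discovered by Gee and Kisin, and was reproved with a Sen operator by Gao and Liu \cite{GL24}; our $\nabla$ is a cyclotomic counterpart of that operator. The eigenvalues of $\Gamma$ on a Wach module modulo $Q$, which we recompute below, were found by Berger \cite{Ber04}. Our leading terms play the role of the degeneration which \cite{BGK26} adapts from Chen and Nie \cite{CN22}; lattices in induced $\varphi$-modules were also used to study inertial weights by Bartlett \cite{Bar20}.

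\subsection{Notation and terminology}\label{subsec:notation}
The prime $p$ is odd throughout, as it must be if $2$-generic weights exist. We write $\varepsilon$ for the cyclotomic character, whose Hodge--Tate weight is $-1$, and $\omega$ for its reduction. Let $I\subset G_{\Q_p}$ be the inertia group and $\omega_n$ a fundamental character of niveau $n$, so that $\omega_1=\omega|_I$. For $k\in\Z^n$ we put
\[
\tau(k)=\psi\oplus\psi^p\oplus\dots\oplus\psi^{p^{n-1}},\qquad
\psi=\omega_n^{k_1+pk_2+\dots+p^{n-1}k_n}.
\]
This is unchanged if $k$ is permuted cyclically, or if a cyclic permutation of $(p,-1,0,\dots,0)$ is added to $k$. Adding $(1,\dots,1)$ to $k$ twists it by $\omega$.

\section{Representation theory}\label{sec:rep}
After recalling some facts about weights in Subsection~\ref{subsec:weights}, we decompose in Subsection~\ref{subsec:induction} the induced representations that occur in weight cycling.

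\subsection{Weights}\label{subsec:weights}
A reference for this subsection is \cite[\S3]{Her09}. Put $\eta=(2,1,0)$. The \emph{gaps} of $\lambda=(x,y,z)\in\Z^3$ are $x-y$ and $y-z$, and $\lambda$ is \emph{restricted} if they lie in $[0,p-1]$. Two triples are \emph{equivalent} if their difference lies in $(p-1,p-1,p-1)\Z$. We set
\[
\lambda^\vee=(-z,-y,-x),\qquad \lambda^r=(z+p-2,\,y,\,x-p+2).
\]
For dominant $\lambda$, let $H_\lambda$ be the dual Weyl module of $\GL_3$ over $\zpb$ with highest weight $\lambda$, and let $F(\lambda)\subset H_\lambda\otimes\fpb$ be its simple algebraic submodule; we use the same notation for $\GL_1$ and $\GL_2$. A \emph{weight} is an irreducible $\fpb$-representation of $\GL_3(\F_p)$, taken up to isomorphism. The map $\lambda\mapsto F(\lambda)$ is a bijection from equivalence classes of restricted triples to weights, and $F(\lambda)^\vee=F(\lambda^\vee)$.

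For every $\lambda\in\Z^3$, the Weyl character formula defines a class $\chi(\lambda)$ in the Grothendieck group of $\fpb[\GL_3(\F_p)]$-modules. It is alternating in the entries of $\lambda+\eta$ and depends only on the equivalence class of $\lambda$. If the gaps of $\lambda$ lie in $[0,p-2]$, then by \cite[Prop.~3.18]{Her09}
\begin{equation}\label{eq:weyl}
\chi(\lambda)=\begin{cases}F(\lambda)&\text{if }x-z\le p-2,\\ F(\lambda)+F(\lambda^r)&\text{if }x-z>p-2.\end{cases}
\end{equation}

\begin{df}\label{df:generic}
Let $\delta\ge0$ be an integer. The triple $\lambda=(x,y,z)$ and the weight $F(\lambda)$ are \emph{$\delta$-generic} if both gaps lie in $[\delta,p-2-\delta]$ and $|x-z-(p-2)|>\delta$.
\end{df}

When the gaps lie in $[-1,p-1]$, this says exactly that the difference of any two entries of $\lambda+\eta$ is at distance more than $\delta$ from $p\Z$. The condition is preserved by $\lambda\mapsto\lambda^\vee$ and $\lambda\mapsto\lambda^r$.

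\subsection{Parabolic induction}\label{subsec:induction}
Suppose that $0\le x-y\le p-1$ and $z\in\Z$. Let $P\subset\GL_3(\F_p)$ be the stabiliser of a line or of a plane, so that $P$ has Levi quotient $\GL_2(\F_p)\times\GL_1(\F_p)$. Let $J(x,y;z)$ be the class of the representation induced from the representation $F(x,y)\otimes F(z)$ of $P$. It depends on $z$ only modulo $p-1$.

\begin{lem}\label{lem:character}
For either choice of $P$, and for both $(\alpha,\beta)=(1,p)$ and $(\alpha,\beta)=(p,1)$, the class $J(x,y;z)$ is equal to
\[
\chi(x,y,z)-\chi(x-\beta,y,z+\alpha)-\chi(x,y-\beta,z+\alpha)+\chi(x-\beta,y-\beta,z+2\alpha).
\]
\end{lem}

\begin{proof}
The character of $F(x,y)$ is $\sigma(s,t)=(s^{x+1}t^y-s^yt^{x+1})/(s-t)$. By the Weyl character formula, the displayed expression has formal character
\begin{equation}\label{eq:formal}
\sum_{i=1}^3t_i^z\,\sigma\bigl((t_j)_{j\ne i}\bigr)R_i,\qquad
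R_i=\prod_{j\neq i}\frac{1-t_i^{\alpha}t_j^{-\beta}}{1-t_it_j^{-1}}.
\end{equation}
Let $g\in\GL_3(\F_p)$ be semisimple. Let $\xi_1,\xi_2,\xi_3\in\mathbb C^\times$ be the Brauer lifts of its eigenvalues, numbered so that equal ones are adjacent. They are permuted by $\xi\mapsto\xi^p$. We evaluate \eqref{eq:formal} at $g$ by setting $t_i=\xi_iq^{p^i}$ and letting $q\to1$.

If $\xi_i^p\ne\xi_i$, then the three eigenvalues are distinct and $\xi_i^\alpha=\xi_j^\beta$ for some $j\neq i$, so $R_i\to0$. Now let $\xi=\xi^p$ occur with multiplicity $d\geq1$, and consider the indices $i$ with $\xi_i=\xi$. The product of the factors of $R_i$ with $\xi_j\ne\xi$ tends to $1$, since these $\xi_j$ are permuted by the $p$-th power map. A factor with $\xi_j=\xi$ tends to $(\alpha p^i-\beta p^j)/(p^i-p^j)$. Hence $R_i\to0$ unless $i$ is the first of our $d$ indices (if $\alpha=1$) or the last (if $\alpha=p$). For that index $R_i$ tends to
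\[
\prod_{l=1}^{d-1}\frac{p^{l+1}-1}{p^l-1}=\frac{p^d-1}{p-1}.
\]
This is the number of $g$-stable lines in $\F_p^3$ with the eigenvalue corresponding to $\xi$. It is also the number of $g$-stable planes with that eigenvalue on the quotient. So \eqref{eq:formal} tends to the Brauer character of the induced representation at $g$.
\end{proof}

For a weight $V=F(x,y,z)$ we put $J_+(V)=J(x,y;z)$ and $J_-(V)=J(y,z;x)$. Note that $J_\pm(V)^\vee=J_\mp(V^\vee)$. The following corollary recovers the lists of \cite[Prop.~6.1.3]{EGH13}.

\begin{cor}\label{cor:constituents}
Let $(a_i)_{i\in\Z}$ be a strictly decreasing sequence of integers with $a_{i+3}=a_i-(p-1)$. For $i\in\Z/3$ define the weights
\begin{gather*}
A_i=F(a_{i-1},a_i,a_{i+1}),\qquad B_i=F(a_{i-2},a_i,a_{i+2}),\\
C_i=F(a_{i-1}-1,a_i,a_{i+1}+1).
\end{gather*}
Then
\begin{align*}
J_\pm(A_i)-A_i&=A_{i\mp1}+B_{i\pm1},\\
J_\pm(B_i)-B_i&=A_{i\mp1}+B_{i\pm1}+C_{-1}+C_0+C_1.
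\end{align*}
\end{cor}

\begin{proof}
By \eqref{eq:weyl}, the values of $\chi$ on the three displayed triples are $A_i$, $B_i+C_i$ and $C_i$. Since $\chi$ is alternating, the two expressions for $J(x,y;z)$ in the lemma can be rewritten as
\begin{gather*}
\chi(x,y,z)-\chi(y-1,z,x-p+2)+\chi(x,z,y-p+1)+\chi(z,x-p+1,y-p+1),\\
\chi(x,y,z)+\chi(x-1,z+p-1,y+1)+\chi(x,z+p-1,y)+\chi(z+2p-2,x,y).
\end{gather*}
Applying the first to $A_i$ and the second to $B_i$ gives, term by term,
\begin{align*}
J_+(A_i)&=A_i-C_{i+1}+(B_{i+1}+C_{i+1})+A_{i+2},\\
J_+(B_i)&=(B_i+C_i)+C_{i-1}+A_{i-1}+(B_{i-2}+C_{i-2}).
\end{align*}
Finally, $J_-(A_i)=J_+(A_{i+1})$ and $J_-(B_i)=J_+(B_{i+2})$ by definition.
\end{proof}

\section{$p$-adic Hodge theory}\label{sec:hodge}
This section proves Theorem~\ref{ithm:local}. In Subsection~\ref{subsec:wach} we attach a lattice in characteristic $p$ to a crystalline representation, and in Subsection~\ref{subsec:leading} we examine its leading terms.

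\subsection{Wach modules}\label{subsec:wach}
Let $E/\Q_p$ be a finite extension, with integers $\cO$ and residue field $\F$. Let $\Gamma=\Gal(\Q_p(\mu_{p^\infty})/\Q_p)$, let $\Delta\subset\Gamma$ be the subgroup of order $p-1$, and let $\gamma\in\Gamma$ satisfy $\varepsilon(\gamma)=1+p$. The ring $\cO[[X]]$ carries $\cO$-linear actions of $\varphi$ and $\Gamma$, given by $\varphi(X)=(1+X)^p-1$ and $g(X)=(1+X)^{\varepsilon(g)}-1$. Put $Q=\varphi(X)/X$. We write $\mathbf D$ for Fontaine's covariant functor from $\F$-representations of $G_{\Q_p}$ to \'etale $(\varphi,\Gamma)$-modules over $\F((X))$. The following is proved in \cite[\S\S III.3--III.4]{Ber04}; see \cite[\S1]{Ber12} for this formulation.

\begin{thm}[Berger]\label{thm:wach}
Let $V$ be a crystalline $E$-representation of $G_{\Q_p}$ with Hodge--Tate weights $h_1\ge\dots\ge h_n\ge0$. There are a Galois stable lattice $L\subset V$ and a free $\cO[[X]]$-module $N$ of rank $n$, with commuting semilinear actions of $\varphi$ and $\Gamma$, such that
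\begin{enumerate}
\item $\Gamma$ acts trivially on $N/XN$,
\item over $\cO[[X]][1/p]$, the matrix of $\varphi$ has elementary divisors $Q^{h_1},\dots,Q^{h_n}$, and
\item $N\otimes_{\cO[[X]]}\F((X))\cong\mathbf D(L\otimes_\cO\F)$.
\end{enumerate}
\end{thm}

We will work with $\Delta$-invariants. Let
\[
u=\prod_{g\in\Delta}\omega(g)^{-1}g(X)\in X^{p-1}(1+X\F_p[[X]]).
\]
Then $\F((X))^\Delta=\F((u))$ and $\varphi(u)=u^p$. In characteristic $p$ we have $\gamma(X)/X=1+X^{p-1}+X^p$, and multiplying together its $p-1$ conjugates under $\Delta$ gives
\begin{equation}\label{eq:gamma}
\gamma(u)/u\equiv1-u\pmod{u^2}.
\end{equation}
In the setting of Theorem~\ref{thm:wach}, let $D=\mathbf D(L\otimes\F)^\Delta$, a vector space of dimension $n$ over $\F((u))$. Define an $\F$-linear operator on $D$ by
\[
\nabla=u^{-1}(1-\gamma).
\]
For an $\F[[u]]$-lattice $M\subset D$, let $\varphi^*M$ be the $\F[[u]]$-span of $\varphi(M)$.

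\begin{prop}\label{prop:lattice}
There is an $\F[[u]]$-lattice $M\subset D$ such that
\begin{enumerate}
\item $u^{h_1}M\subset\varphi^*M\subset M$ and $\dim_\F M/\varphi^*M=h_1+\dots+h_n$, and
\item $\nabla$ preserves $M$ and $uM$, and its eigenvalues on $M/uM$ are $-h_1,\dots,-h_n$.
\end{enumerate}
\end{prop}

\begin{proof}
As $\Delta$ acts trivially on $N/XN$, averaging a basis of $N$ gives a $\Delta$-invariant basis. Let $M$ be the $\F[[u]]$-span of its image in $D$. The matrices $\Phi$ and $\Psi$ of $\varphi$ and $\gamma$ in this basis of $N$ are $\Delta$-invariant, and $\Psi\gamma(\Phi)=\Phi\varphi(\Psi)$. Write $\Phi=A\Lambda B$, with $\Lambda=\diag(Q^{h_i})$ and $A,B\in\GL_n(\cO[[X]][1/p])$.

By \'etaleness $\det\Phi$ is nonzero in $\F[[X]]$, so it is $Q^{h_1+\dots+h_n}$ times a unit of $\cO[[X]]$. Hence $Q^{h_1}\Phi^{-1}$ has entries in $\cO[[X]][1/p]\cap\cO[[X]][1/Q]=\cO[[X]]$. Since $Q$ reduces to $X^{p-1}$, this proves (i).

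An element $g\in\Delta$ multiplies the leading term $cX^i$ of a power series by $\varepsilon(g)^i$. As $\Psi-1$ is $\Delta$-invariant and has no constant term, we have $\Psi=1+X^{p-1}\Theta$ with $\Theta\in M_n(\cO[[X]])$. Together with \eqref{eq:gamma}, this shows that $\nabla$ preserves $M$ and $uM$, and that it acts on $M/uM$ by the reduction of $-\Theta(0)$.

To find the eigenvalues, rewrite the relation between $\Phi$ and $\Psi$ as
\[
\Lambda^{-1}\bigl(A^{-1}\Psi\gamma(A)\bigr)\Lambda=B\varphi(\Psi)\gamma(B)^{-1}\cdot\diag\bigl((Q/\gamma(Q))^{h_i}\bigr).
\]
Thus $A^{-1}\Psi\gamma(A)$ has the same characteristic polynomial as the right-hand side. Evaluate these two matrices at $X=\pi:=\zeta_p-1$. For any power series $f$ we have $(\gamma f)(\pi)=f(\pi)$ and $(\varphi f)(\pi)=f(0)$. In particular $\gamma(Q)/Q$, which is $\varphi(f)/f$ for the unit $f=\gamma(X)/X$, takes the value $1+p$. So the eigenvalues of $\Psi(\pi)$ are the $(1+p)^{-h_i}$. Since $\pi^{p-1}/p\equiv-1$ modulo the maximal ideal of $\zpb$, the eigenvalues of $\Theta(\pi)$ are
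\[
\bigl((1+p)^{-h_i}-1\bigr)/\pi^{p-1}\equiv h_i.
\]
As $\Theta(\pi)\equiv\Theta(0)$, this proves (ii).
\end{proof}

\subsection{Leading terms}\label{subsec:leading}
Let $\rhobar$ be absolutely irreducible of dimension $n$. Then $\rhobar|_I\cong\bigoplus_{j=0}^{n-1}\omega_n^{mp^j}$ for some $m\in\Z$, and these $n$ characters are distinct. Equivalently, the numbers
\[
s_j=mp^j/(p^n-1)\in\Z_{(p)}\qquad(0\le j<n)
\]
are distinct modulo $\Z$. If $\F$ is large enough, $\rhobar^\vee$ is an unramified twist of the representation $\ind(\omega_n^{-m})$ of \cite[\S2.1]{Ber10}. By the computation given there, $\mathbf D(\rhobar^\vee)$ has a basis $e'_0,\dots,e'_{n-1}$ with
\begin{equation}\label{eq:berger}
\begin{gathered}
g(e_j')=\bigl(g(X^{p-1})/X^{p-1}\bigr)^{s_j}e'_j\quad(g\in\Gamma),\\
\varphi(e'_j)\in\F^\times e'_{j+1}\quad(j<n-1),\qquad
\varphi(e'_{n-1})\in\F^\times X^{m(p-1)}e'_0.
\end{gathered}
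\end{equation}
Here the fractional powers are those of series with constant term $1$.

\begin{proof}[Proof of Theorem~\ref{ithm:local}]
After twisting by a power of $\varepsilon$ we may assume that $h_n=0$. Apply Proposition~\ref{prop:lattice} to the dual of the given lift, over a large enough field $E$. We obtain a lattice $M$ in $D=\mathbf D(\rhobar^\vee)^\Delta$.

The vectors $e_j=(u/X^{p-1})^{s_j}e_j'$ satisfy $g(e_j)=(g(u)/u)^{s_j}e_j$, so they are $\Delta$-invariant and form a basis of $D$. For $s=s_j+i$ with $i\in\Z$, put $[s]=u^ie_j$. This is unambiguous because the $s_j$ are distinct modulo $\Z$. By \eqref{eq:berger} and \eqref{eq:gamma},
\[
u[s]=[s+1],\qquad\varphi[s]\in\F^\times[ps],\qquad\nabla[s]\in(s+u\F[[u]])[s].
\]
Each $f\in D$ is uniquely a series $\sum_sc_s[s]$ with $c_s\in\F$. Let $\val(f)$ be the least $s$ with $c_s\ne0$, and put $\val(0)=\infty$. If $\val(f)=s<\infty$, then
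\begin{equation}\label{eq:val}
\val(\varphi f)=ps,\qquad\val(\nabla f-sf)>s.
\end{equation}

For $j\in\Z/n$, let $t_j$ be the least element of $s_j+\Z$ which is the valuation of an element of $M$, and choose such an element $f_j$. The vectors $u^if_j$ with $i\ge0$ realise each finite valuation occurring in $M$ exactly once. By cancelling leading terms successively, we see that the $f_j$ form an $\F[[u]]$-basis of $M$. Moreover $\val(\sum_jg_jf_j)=\min_j(\ord_u(g_j)+t_j)$ for $g_j\in\F[[u]]$. Define integers $k_j$ by
\[
pt_j=t_{j+1}+k_j.
\]
Then $\sum_{j=0}^{n-1}p^{n-1-j}k_j=(p^n-1)t_0\equiv m\pmod{p^n-1}$, so $\rhobar|_I\cong\tau(k_{n-1},\dots,k_0)$.

The lattice $\varphi^*M$ is spanned by the $\varphi(f_j)$, whose valuations $t_{j+1}+k_j$ are distinct modulo $\Z$. So in the class $s_{j+1}+\Z$, the valuations occurring in $M$ are those that are at least $t_{j+1}$, and the valuations occurring in $\varphi^*M$ are those that are at least $t_{j+1}+k_j$. The inclusions $u^{h_1}M\subset\varphi^*M\subset M$ therefore give $0\le k_j\le h_1$. Counting valuations gives $\sum k_j=\dim_\F M/\varphi^*M=\sum h_i$. This is (i).

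By \eqref{eq:val}, the vector $\nabla f_j-t_jf_j\in M$ is congruent modulo $uM$ to a linear combination of the $f_i$ with $t_i>t_j$. So $\nabla$ is triangular on $M/uM$, and its eigenvalues are the $t_{j+1}\equiv-k_j\pmod p$. Comparing with Proposition~\ref{prop:lattice}(ii) gives (ii).
\end{proof}

\section{Abstract framework}\label{sec:axioms}
We now isolate the two properties of modular weights that the proof uses. In this section and the next two, $\rhobar:G_{\Q_p}\to\GL_3(\fpb)$ is irreducible and $\cW$ is a set of weights. Consider the following axioms.
\begin{enumerate}[label=A\arabic*]
\item\label{ax:lift} \textsl{Crystalline lifts.} If $\lambda$ is restricted and $F(\lambda)\in\cW$, then $\rhobar$ has a crystalline lift with Hodge--Tate weights $-(\lambda+\eta)$.
\item\label{ax:cycle} \textsl{Cycling.} If $V\in\cW$, then for each of the two signs some element of $\cW$ occurs in $J_\pm(V)-V$.
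\end{enumerate}
Put $\rhobar^*=\rhobar^\vee\otimes\omega^2$. If the axioms hold for $(\rhobar,\cW)$, then they hold for $(\rhobar^*,\cW^\vee)$, where $\cW^\vee=\{V^\vee:V\in\cW\}$.

\section{Weight elimination}\label{sec:elim}
We describe the predicted weights in Subsection~\ref{subsec:predicted}. In Subsection~\ref{subsec:elim} we deduce from Theorem~\ref{ithm:local} that Axiom~\ref{ax:lift} allows no others.

\subsection{The set $W^?(\rhobar)$}\label{subsec:predicted}
Let $\cC(\rhobar)$ be the set of $\lambda\in\Z^3$ with gaps in $[-1,p-1]$ such that $\rhobar|_I\cong\tau(k)$ for some rearrangement $k$ of $\lambda+\eta$. Let $W^+(\rhobar)$ be the set of weights $F(\lambda)$, with $\lambda=(x,y,z)$ restricted, such that
\[
\lambda\in\cC(\rhobar),\qquad\text{or}\qquad x-z>p-2\ \text{ and }\ \lambda^r\in\cC(\rhobar).
\]
Replacing $\rhobar$ by $\rhobar^*$ dualises both sets. Herzig's set $W^?(\rhobar)$ is defined in \cite[\S6]{Her09}. All that we need to know about it is the following case of its explicit description, \cite[Prop.~7.4]{Her09}.

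\begin{prop}[Herzig]\label{prop:herzig}
If all elements of $\cC(\rhobar)$ have their gaps in $[0,p-2]$, then $W^?(\rhobar)=W^+(\rhobar)$.
\end{prop}

Consider the following condition on a triple $(a,b,c)\in\Z^3$:
\begin{equation}\label{eq:abc}
\rhobar|_I\cong\tau(a+2,b+1,c),\qquad a-b\ge2,\quad b-c\ge1,\quad a-c\le p-4.
\end{equation}
It is preserved by the substitution $\theta:(a,b,c)\mapsto(c+p-2,a,b+1)$. Up to equivalence, $\theta$ cyclically permutes each column of the table
\begin{equation}\label{eq:table}
\begin{array}{lll}
(c+p-2,a,b+1)\quad&(b+p-1,a+1,c-1)&(b+p-1,a,c)\\
(a,b,c)&(c+p-2,b+1,a-p+1)\quad&(c+p-2,b,a-p+2)\\
(b,c-1,a-p+2)&(a,c,b-p+1)&(a,c-1,b-p+2).
\end{array}
\end{equation}
Number the rows by $i=-1,0,1$. The triples in row $i$ have sum $a+b+c-i(p-1)$, so triples in different rows are inequivalent.

\begin{lem}\label{lem:table}
Suppose that \eqref{eq:abc} holds. Then $\cC(\rhobar)$ consists, up to equivalence, of the first two columns of \eqref{eq:table}, and all its elements have their gaps in $[0,p-2]$. The set $W^+(\rhobar)$ consists of the $F(\lambda)$ with $\lambda$ in \eqref{eq:table}.
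\end{lem}

\begin{proof}
Since $\tau(a+2,b+1,c)=\tau(a+2,b+1-p,c+1)$, both $(a,b,c)$ and $(a,c,b-p+1)$ lie in $\cC(\rhobar)$. Their gaps lie in $[0,p-2]$. Applying $\theta$, we see that the same holds for all six triples in the first two columns. These are pairwise inequivalent.

Now let $\lambda\in\cC(\rhobar)$ and $h=\lambda+\eta$. For one of the three characters $\omega_3^m$ in $\rhobar|_I$ we have
\[
m\equiv h_1+ph_2+p^2h_3\quad\text{or}\quad m\equiv h_3+ph_2+p^2h_1\pmod{p^3-1}.
\]
Thus $h$ solves one of six congruences. Put $i=h_1-h_2$ and $j=h_2-h_3$. Modulo $p^2+p+1$ the two right-hand sides are $i+(p+1)j$ and $-(j+(p+1)i)$. For $i,j\in[0,p]$, the expression $i+(p+1)j$ takes each value in $[0,p^2+2p]$ once. Its values for $i,j\in[1,p-1]$ lie in $[p+1,p^2+p-1]$, so each of them is congruent to no other value. Once $i$ and $j$ are known, the congruence determines $h_2$ modulo $p-1$. Hence each of our six triples is, up to equivalence, the only solution of its congruence with $i,j\in[0,p]$. They therefore account for all six congruences, and so for all of $\cC(\rhobar)$.

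The last claim follows, because $x-z<p-2$ in the first column, $x-z>p-2$ in the second, and $\lambda\mapsto\lambda^r$ takes the first column to the third.
\end{proof}

\begin{lem}\label{lem:generic}
Suppose that $W^+(\rhobar)$ contains a $\delta$-generic weight, with $\delta\ge2$. Then $\rhobar$ or $\rhobar^*$ satisfies \eqref{eq:abc} for some $(a,b,c)$. Moreover $W^?(\rhobar)=W^+(\rhobar)$, and all weights in this set are $(\delta-2)$-generic.
\end{lem}

\begin{proof}
The set $\cC(\rhobar)$ contains a $\delta$-generic triple $\lambda=(x,y,z)$, and $\rhobar|_I$ is $\tau(x+2,y+1,z)$ or $\tau(z,y+1,x+2)$. Passing to $(\rhobar^*,\lambda^\vee)$ exchanges these two cases. If $x-z<p-2$, arrange that the first holds and take $(a,b,c)=\lambda$. If $x-z>p-2$, arrange that the second holds. Then $\rhobar|_I\cong\tau(z+p+1,y,x-p+2)$, and we take $(a,b,c)=(z+p-1,y-1,x-p+2)$. In both cases $2$-genericity gives the inequalities in \eqref{eq:abc}. By Lemma~\ref{lem:table}, Proposition~\ref{prop:herzig} applies to both $\rhobar$ and $\rhobar^*$.

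For each $\mu$ in \eqref{eq:table}, some rearrangement of $\mu+\eta$ is congruent modulo $p$ to $(a+2,b+1,c)+\nu$, where $\nu$ is one of
\[
(0,0,0),\quad(-1,0,0),\quad(0,1,0),\quad(-1,1,0),\quad(0,0,\pm1).
\]
Each difference $\nu_i-\nu_j$ varies by at most $2$ along this list. So if one of the nine weights is $\delta$-generic, all of them are $(\delta-2)$-generic.
\end{proof}

\subsection{Elimination}\label{subsec:elim}
No genericity is needed for the next result.

\begin{thm}\label{thm:elim}
If Axiom~\textup{\ref{ax:lift}} holds, then $\cW\subset W^+(\rhobar)$.
\end{thm}

\begin{proof}
Let $F(\lambda)\in\cW$ with $\lambda$ restricted, and put $h=\lambda+\eta$. The gaps of $h$ lie in $[1,p]$. Take $k$ as in Theorem~\ref{ithm:local}.

Suppose that $h_1$ is an entry of $k$. The other two entries are at least $h_3$ and have sum $h_2+h_3$, so they lie in $[h_3,h_2]$. One of them is congruent to $h_2$ modulo $p$, hence is an endpoint of this interval, and the other is then the other endpoint. So $k$ is a rearrangement of $h$, and $\lambda\in\cC(\rhobar)$. By symmetry the same holds if $h_3$ is an entry of $k$.

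Otherwise all entries of $k$ lie strictly between $h_3$ and $h_1$. The entries congruent to $h_1$, $h_2$, $h_3$ must then be $h_1-p$, $h_2$, $h_3+p$. Thus $h_1-h_3>p$ and $\lambda^r\in\cC(\rhobar)$.
\end{proof}

\section{Weight cycling for $\GL_3$}\label{sec:cycling}
Combining elimination with Corollary~\ref{cor:constituents}, we obtain the local form of Theorem~\ref{ithm:main}.

\begin{thm}\label{thm:abstract}
Suppose that Axioms~\textup{\ref{ax:lift}} and~\textup{\ref{ax:cycle}} hold, and that $\cW$ contains a $\delta$-generic weight with $\delta\ge2$. Then $\cW=W^?(\rhobar)$, and all weights in $\cW$ are $(\delta-2)$-generic.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:elim}, $\cW$ is a nonempty subset of $W^+(\rhobar)$. By Lemma~\ref{lem:generic} it suffices to prove that $\cW=W^+(\rhobar)$, and after dualising we may assume that \eqref{eq:abc} holds. Apply Corollary~\ref{cor:constituents} with $(a_{-1},a_0,a_1)=(a,b,c)$. The weights appearing there correspond to the following triples.
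\[
\begin{array}{r|lll}
i&A_i&B_i&C_i\\\hline
-1&(c+p-1,a,b)\quad&(b+p-1,a,c)&(c+p-2,a,b+1)\\
0&(a,b,c)&(c+p-1,b,a-p+1)\quad&(a-1,b,c+1)\\
1&(b,c,a-p+1)&(a,c,b-p+1)&(b-1,c,a-p+2)
\end{array}
\]
The triples in row $i$ again have sum $a+b+c-i(p-1)$. So by Lemma~\ref{lem:table}, one of them gives an element of $W^+(\rhobar)$ only if it is equal to a triple in row $i$ of \eqref{eq:table}. As $a>b>c>a-p+1$, this happens just for $A_0$, $B_1$, $B_{-1}$ and $C_{-1}$. The other five weights are therefore not in $\cW$.

Axiom~\ref{ax:cycle}, applied to $J_\pm(A_0)$ and to $J_\pm(B_{\mp1})$, now gives
\begin{align*}
A_0\in\cW&\implies B_1\in\cW\text{ and }B_{-1}\in\cW,\\
B_1\in\cW\text{ or }B_{-1}\in\cW&\implies C_{-1}\in\cW.
\end{align*}
The same implications hold for the triples $\theta(a,b,c)$ and $\theta^2(a,b,c)$. The weights $A_0$, $B_1$, $B_{-1}$ lie in the three different columns of \eqref{eq:table}, so as the triple varies they exhaust $W^+(\rhobar)$. Moreover the weight $C_{-1}$ of each triple is the weight $A_0$ of the next. Hence the implications lead from any element of $W^+(\rhobar)$ to all the others.
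\end{proof}

\section{Global applications}\label{sec:global}
Subsections~\ref{subsec:forms} and~\ref{subsec:galois} recall automorphic forms on $G$ and their Galois representations, with the conventions of \cite[\S7]{EGH13}. We check the axioms in Subsection~\ref{subsec:verify} and conclude in Subsection~\ref{subsec:end}. Throughout, $F$ and $G$ are as in the introduction, and $\rbar:G_F\to\GL_3(\fpb)$ is continuous and irreducible at each place above $p$.

\subsection{Automorphic forms and Serre weights}\label{subsec:forms}
Fix a reductive model of $G$ away from a finite set of places not dividing $p$, together with a splitting of this model over $F$. If a place $v$ of $F^+$ splits in $F$, then each $w|v$ gives an isomorphism $\iota_w:G(F_v^+)\cong\GL_3(F_w)$. For every $v|p$ choose a place $\tilde v|v$, and identify $G(F_v^+)$ with $\GL_3(\Q_p)$ by $\iota_{\tilde v}$. Put $K=\prod_{v|p}\GL_3(\Z_p)$.

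A \emph{Serre weight} is a representation $V=\bigotimes_{v|p}V_v$ of $K$ in which each $V_v$ is a weight. It is $\delta$-generic if every $V_v$ is. It belongs to $W^?(\rbar)$ if, for all $w|v|p$, the weight obtained from $V_v$ through $\iota_w$ lies in $W^?(\rbar|_{G_{F_w}})$.

Let $U=KU^p\subset G(\A_{F^+}^\infty)$ be a compact open subgroup. For a $\zpb[K]$-module $V$, let $S(U,V)$ be the module of functions $f:G(F^+)\backslash G(\A_{F^+}^\infty)\to V$ with $f(gk)=k_p^{-1}f(g)$ for $k\in U$. Let $\cP$ consist of all but finitely many of the places of $F$ that are split over $F^+$. We require that these places are prime to $p$, and that the model, $U$ and $\rbar$ are unramified at them. For $w\in\cP$ and $j=1,2,3$, let $T_w^{(j)}$ be the double coset operator of a diagonal matrix in $\GL_3(F_w)$ with $j$ entries equal to a uniformiser and the rest equal to $1$. The \emph{Hecke polynomial} at $w$ is
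\begin{equation}\label{eq:hecke}
Y^3-T_w^{(1)}Y^2+(\mathbf Nw)T_w^{(2)}Y-(\mathbf Nw)^3T_w^{(3)}.
\end{equation}
Let $\T$ be the polynomial $\zpb$-algebra on these operators. Let $\m\subset\T$ be the maximal ideal modulo which \eqref{eq:hecke} is the characteristic polynomial of geometric Frobenius on $\rbar^\vee$ for all $w\in\cP$. A Serre weight $V$ lies in $W(\rbar)$ if $S(U,V)_\m\neq0$ for some $U$ and $\cP$.

This nonvanishing persists when $U^p$ and $\cP$ are shrunk. We may thus assume that $G(F^+)\cap gUg^{-1}=1$ for all $g$. Then $S(U,V)$ is, functorially in $V$, a finite direct sum of copies of $V$. In particular $S(U,-)$ is exact and commutes with extension of scalars.

\subsection{Galois representations}\label{subsec:galois}
For a tuple $\lambda=(\lambda_v)_{v|p}$ of dominant triples, put $H_\lambda=\bigotimes_vH_{\lambda_v}$. On $S(U,H_\lambda)[1/p]$ the Hecke operators also make sense at $w=\tilde v$. If $t\in G(F_v^+)$ is diagonal, with last $j$ entries equal to $p$ and the others equal to $1$, then
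\begin{equation}\label{eq:Tp}
(T_{\tilde v}^{(j)}f)(g)=\sum_{k\in K/K_0}kt\,f(gkt),\qquad K_0=K\cap tKt^{-1}.
\end{equation}
The next statement is the standard consequence of base change \cite[Cor.~5.3]{Lab11}, which is where $F^+\ne\Q$ is used, and of \cite{Shi11}, \cite{CH13}, \cite{BLGGT14}. It is the unramified part of the global input quoted in \cite[\S7.2]{EGH13}.

\begin{thm}\label{thm:galois}
Let $v|p$, and let $f\in S(U,H_\lambda)[1/p]$ be an eigenvector for $\T$ and the $T_{\tilde v}^{(j)}$. There is a continuous representation $r_f:G_F\to\GL_3(\qpb)$ with the following properties.
\begin{enumerate}
\item At $w\in\cP$ it is unramified, and the characteristic polynomial of geometric Frobenius is the Hecke polynomial of $f$ at $w$.
\item At $\tilde v$ it is crystalline with Hodge--Tate weights $\lambda_v+\eta$, and the characteristic polynomial of $\varphi$ on the covariant module $D_{\mathrm{cris}}(r_f|_{G_{F_{\tilde v}}})$ is the Hecke polynomial of $f$ at $\tilde v$.
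\end{enumerate}
\end{thm}

\subsection{Verifying the axioms}\label{subsec:verify}
Fix $v|p$, and fix a tensor product $V^v=\bigotimes_{v'\neq v}F(\lambda_{v'})$ of weights at the other places above $p$. Put
\[
\rhobar=\rbar|_{G_{F_{\tilde v}}},\qquad\cW=\{V_v:V_v\otimes V^v\in W(\rbar)\}.
\]

\begin{prop}\label{prop:axioms}
The pair $(\rhobar,\cW)$ satisfies Axioms~\textup{\ref{ax:lift}} and~\textup{\ref{ax:cycle}}.
\end{prop}

\begin{proof}
Let $V_v=F(\lambda_v)\in\cW$, with $\lambda_v=(x,y,z)$ restricted, and put $V=V_v\otimes V^v$. Since $V\subset H_\lambda\otimes\fpb$, for suitable $U$ and $\cP$ we have
\[
0\neq S(U,V)_\m\subset S\otimes\fpb,\qquad\text{where }S=S(U,H_\lambda)_\m.
\]
The module $S$ is a direct summand of $S(U,H_\lambda)$, because the latter and its Hecke operators are defined over $\Z_p$. So $S$ is finite free and nonzero, and $S[1/p]$ contains an eigenvector $f$ as in Theorem~\ref{thm:galois}. For every such $f$, the Chebotarev density theorem shows that $r_f^\vee$ lifts $\rbar$. This gives Axiom~\ref{ax:lift}.

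For Axiom~\ref{ax:cycle}, take $(j,d)=(1,z)$ if the sign is $+$, and $(j,d)=(2,y+z)$ if it is $-$. Let $t$ and $K_0$ be as in \eqref{eq:Tp}. The element $t$ acts on the weight spaces of $H_{\lambda_v}$ by powers of $p$, the least of which is $p^d$. Hence $e=p^{-d}t$ preserves $H_\lambda$, and it acts on $H_\lambda\otimes\fpb$ as the projection onto a sum of weight spaces. In particular $e$ preserves $V$. So $T=p^{-d}T_{\tilde v}^{(j)}$ acts on $S$ and on $S(U,V)_\m$.

We claim that no eigenvalue of $T$ on $S[1/p]$ is a unit. Otherwise, choose an eigenvector $f$ as above with such an eigenvalue. The $j$-th elementary symmetric function of the eigenvalues of $\varphi$ on $D_{\mathrm{cris}}(r_f|_{G_{F_{\tilde v}}})$ then has valuation $d+j-1$, which is the sum of the $j$ smallest Hodge--Tate weights. So there is a $\varphi$-stable subspace $D'$ of dimension $j$ whose Newton and Hodge numbers satisfy $t_N(D')\le d+j-1\le t_H(D')$. Weak admissibility forces equality, so $D'$ comes from a subrepresentation \cite{CF00}. This contradicts the irreducibility of $\rhobar$, and proves the claim. Thus $T$ is nilpotent on $S(U,V)_\m$, and we can choose a nonzero $\phi\in S(U,V)_\m$ with $T\phi=0$.

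For $k\in K_0$ we have $k\circ e=e\circ(t^{-1}kt)$ on $V$, so $eV$ is $K_0$-stable. At $v$, the group $K_0$ is the preimage of a block upper triangular parabolic subgroup of $\GL_3(\F_p)$. By \cite[II.2.11]{Jan03}, this subgroup acts on $eV_v$ through its Levi quotient, as $F(x,y)\otimes F(z)$ if $j=1$ and as $F(x)\otimes F(y,z)$ if $j=2$. Hence the kernel of the surjection
\[
q:\fpb[K]\otimes_{\fpb[K_0]}eV\to V,\qquad k\otimes b\mapsto kb,
\]
has class $(J_\pm(V_v)-V_v)\otimes V^v$. Now set
\[
\phi'(g)=\sum_{k\in K/K_0}k\otimes e\,\phi(gkt).
\]
The map $\phi\mapsto\phi'$ commutes with $\T$, and $q\circ\phi'=T\phi=0$. So $\phi'\in S(U,\ker q)_\m$. If $\phi'$ were zero, then $e$ would kill all values of $\phi$. This is impossible, because these values span a nonzero $K$-stable subspace of the irreducible representation $V$. Therefore $S(U,V')_\m\ne0$ for some Jordan--H\"older factor $V'$ of $\ker q$, which is Axiom~\ref{ax:cycle}.
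\end{proof}

\subsection{The main theorem}\label{subsec:end}
It remains to vary the weight at one place at a time.

\begin{proof}[Proof of Theorem~\ref{ithm:main}]
Write $\rhobar_v=\rbar|_{G_{F_{\tilde v}}}$. By Proposition~\ref{prop:axioms} and Theorem~\ref{thm:elim}, the component at $v$ of any element of $W(\rbar)$ lies in $W^+(\rhobar_v)$. Applying this to the given $\delta$-generic Serre weight, we see from Lemma~\ref{lem:generic} that $W^+(\rhobar_v)=W^?(\rhobar_v)$ and that this set consists of $(\delta-2)$-generic weights.

Conversely, suppose that an element of $W(\rbar)$ has a $\delta$-generic component at $v$. By Proposition~\ref{prop:axioms} and Theorem~\ref{thm:abstract}, we may replace that component by any element of $W^?(\rhobar_v)$ and remain in $W(\rbar)$. Starting from the given Serre weight, and doing this once at each $v|p$, we find that
\[
W(\rbar)=\Bigl\{\bigotimes_{v|p}V_v:V_v\in W^?(\rhobar_v)\text{ for all }v|p\Bigr\}.
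\]
Replacing $\tilde v$ by its conjugate dualises the component at $v$, which preserves $\delta$-genericity. So this equality holds for every choice of the places $\tilde v$, and hence $W(\rbar)=W^?(\rbar)$.
\end{proof}

\begin{thebibliography}{BLGGT14}

\bibitem[Bar20]{Bar20} R.~Bartlett, \emph{Inertial and Hodge--Tate weights of crystalline representations}, Math. Ann. \textbf{376} (2020).

\bibitem[Ber04]{Ber04} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004).

\bibitem[Ber10]{Ber10} L.~Berger, \emph{On some modular representations of the Borel subgroup of $\GL_2(\Q_p)$}, Compos. Math. \textbf{146} (2010).

\bibitem[Ber12]{Ber12} L.~Berger, \emph{Local constancy for the reduction mod $p$ of $2$-dimensional crystalline representations}, Bull. Lond. Math. Soc. \textbf{44} (2012); arXiv:0907.0221.

\bibitem[BGK26]{BGK26} B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.

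\bibitem[BLGGT14]{BLGGT14} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Local-global compatibility for $l=p$, II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[BLL26]{BLL26} R.~Bartlett, B.~V. Le~Hung and B.~Levin, \emph{Resolutions of spaces of crystalline representations and modularity}, with an appendix by A.~Dotto, arXiv:2604.17466.

\bibitem[CF00]{CF00} P.~Colmez and J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. \textbf{140} (2000).

\bibitem[CH13]{CH13} G.~Chenevier and M.~Harris, \emph{Construction of automorphic Galois representations, II}, Camb. J. Math. \textbf{1} (2013).

\bibitem[CN22]{CN22} M.~Chen and S.~Nie, \emph{Connectedness of Kisin varieties associated to absolutely irreducible Galois representations}, J. Reine Angew. Math. \textbf{785} (2022).

\bibitem[EGH13]{EGH13} M.~Emerton, T.~Gee and F.~Herzig, \emph{Weight cycling and Serre-type conjectures for unitary groups}, Duke Math. J. \textbf{162} (2013); arXiv:1106.4522.

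\bibitem[GL24]{GL24} H.~Gao and T.~Liu, \emph{Integral filtered Sen theory and applications}, arXiv:2411.11084.

\bibitem[Her09]{Her09} F.~Herzig, \emph{The weight in a Serre-type conjecture for tame $n$-dimensional Galois representations}, Duke Math. J. \textbf{149} (2009).

\bibitem[Jan03]{Jan03} J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., 2003.

\bibitem[Lab11]{Lab11} J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in: On the stabilization of the trace formula, Int. Press, 2011.

\bibitem[LLL19]{LLL19} D.~Le, B.~V. Le~Hung and B.~Levin, \emph{Weight elimination in Serre-type conjectures}, Duke Math. J. \textbf{168} (2019).

\bibitem[LLLM18]{LLLM18} D.~Le, B.~V. Le~Hung, B.~Levin and S.~Morra, \emph{Potentially crystalline deformation rings and Serre weight conjectures: shapes and shadows}, Invent. Math. \textbf{212} (2018).

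\bibitem[Shi11]{Shi11} S.~W. Shin, \emph{Galois representations arising from some compact Shimura varieties}, Ann. of Math. \textbf{173} (2011).

\end{thebibliography}

\end{document}
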